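\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\title{Brownian loops as decorated $\SLE_2$ loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Berestycki and Sauzedde by describing planar Brownian loops as $\SLE_2$ loops decorated with an independent Brownian loop soup. We introduce a loop-erasure for unrooted loops and use it to show that chronological decoration of an $\SLE_2$ loop in an annulus gives the Brownian loop of winding number one, up to a density for which we have explicit bounds. For ranges we obtain exact identities: the decorated $\SLE_2$ loop weighted by its squared area is the Brownian loop weighted by its squared L\'evy area, and likewise for winding numbers. We also show that no measure on curves, decorated with an independent soup, gives the unweighted Brownian loop measure.
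\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS}, Berestycki and Sauzedde proved a conjecture of Lawler and Werner \cite{LW}: if one inserts into an $\SLE_2$ path the loops of an independent Brownian loop soup of intensity one, in the order in which the path first meets them, the result is a Brownian motion. The corresponding statement was known for the filled hull \cite{LSW} and for the range \cite{SS}, and Zhan \cite{Zhan1} had shown that $\SLE_2$ is a loop-erasure of Brownian motion. Cai \cite{Cai} has since found the sets that replace chordal $\SLE_2$ when the intensity is less than one. All these theorems concern paths with two distinct endpoints. Section 7 of \cite{BS} asks for the analogue for loops:
\begin{itemize}
\item Can a unit Brownian loop be described as a version of an $\SLE_2$ loop, decorated by an independent Brownian loop soup?
\end{itemize}
There are two obstacles. First, a loop has no starting point, and if we choose one, then chronological erasure removes the whole loop. Second, a loop contains many cycles, so the same loop can be produced from many different curves, and this overcounting has to be controlled.

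In this paper we give a positive answer, up to a density for parametrized loops and with an explicit weight for their ranges. We also show that for the loop measure in a domain some weight is necessary. We write $\mu$ for the Brownian loop measure and $\nu$ for the $\SLE_2$ loop measure. Both are recalled in Section \ref{S:P}.

In Section \ref{S:E} we define the \emph{cyclic erasures} of a lattice loop that winds once around an annulus. They are the periodic loop-erasures of its lift to the universal cover. Every such loop has at least one cyclic erasure, and we bound their number by comparing them with the cycles of a cycle-rooted spanning forest. The comparison uses the stacks of Wilson's algorithm \cite{Wilson}.

We pass to the limit in Section \ref{S:C}. On the universal cover there is a first point at which an $\SLE_2$ loop meets a given contractible loop, so chronological insertion makes sense without a root. Theorem \ref{T:path} says that it produces the measure $N\mu$ on loops of winding number one, where $1\le N<\infty$. In the annulus $\{1<|z|<e^r\}$ the mean of $N-1$ is $O(e^{-4\pi^2/r})$ as $r\to0$. It follows that the unit Brownian loop is, after an equivalent change of measure, a chronologically decorated $\SLE_2$ loop; see Corollary \ref{C:unit}.

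In Section \ref{S:R} we consider the union $T$ of an $\SLE_2$ loop $\gamma$ with all soup loops that meet it. Theorem \ref{T:range} gives the exact identity
\begin{equation}\label{E:intro}
\int \Area(\gamma)^2\,\mathbb E[f(T)]\ \nu(d\gamma)=\int \cA(\ell)^2 f(\ell)\ \mu(d\ell),
\end{equation}
where $\cA$ is the L\'evy area and $f$ is any nonnegative function of the range. The same holds for winding numbers. The lattice form of \eqref{E:intro} comes from the determinant formula of Forman \cite{Forman} and Kenyon \cite{Kenyon} and the loop expansion of the same determinant \cite{LeJan}. Squared areas were obtained from that formula, in the limit of small holonomy, by Kassel and Kenyon \cite{KK}.

Finally, in Section \ref{S:U} we turn \eqref{E:intro} into an exact description of the range of the unit Brownian loop biased by $12\cA^2$, see Theorem \ref{T:unit}, and we prove that no independent decoration produces $\mu$ itself, see Theorem \ref{T:no}.

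\subsection{Further questions}

We do not compute the density $N$. Our proof obtains it from the number of cyclic erasures of approximating lattice loops, and it would be good to count these directly on the Brownian loop. One may also ask for analogues of our results at the intensities treated in \cite{Cai}.

\section{Preliminaries}\label{S:P}

A \emph{loop} is a continuous map $\ell:\mathbb R/t\mathbb Z\to\mathbb C$, taken up to a shift of time, and $t=t(\ell)$ is its duration. We also write $\ell$ for its range, and $\wind_z(\ell)$ for its winding number about $z$. Jordan curves are oriented, and they are compared in the uniform distance up to reparametrization. Let $H_K$ be the set of loops that meet $K$.

The Brownian loop measure \cite{LW} is
\[
\mu=\int_{\mathbb C}dz\int_0^\infty\frac{dt}{2\pi t^2}\ \mathbb P_{z,t},
\]
where $\mathbb P_{z,t}$ is the law of the Brownian bridge from $z$ to $z$ of duration $t$. The \emph{unit Brownian loop} has law $\mathbb P_{0,1}$. The restrictions $\mu_D$ to loops in a domain $D$ are conformally invariant, up to time change. The \emph{soup} $\cL$ in a bounded domain $D$ is the Poisson process of intensity $\mu_D$, and $P_D$ is its law. For a curve $\gamma$ we put
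\[
\cL_\gamma=\cL\cap H_\gamma,\qquad T=\gamma\cup\bigcup_{\beta\in\cL_\gamma}\beta .
\]
The set $T$ is compact, because for each $\epsilon>0$ only finitely many loops have diameter larger than $\epsilon$.

By a theorem of Taylor \cite{Taylor}, there is a Hausdorff measure $\cH$ such that $\mu$-a.e.\ loop satisfies $\cH(\ell(I))=|I|$ for all time intervals $I$. In particular,
\begin{equation}\label{E:Taylor}
\cH(\ell)=t(\ell),\qquad \cH(\ell(J))=0\ \text{ for every null set of times }J.
\end{equation}

On the lattice $\delta\mathbb Z^2$ a step takes time $\delta^2/2$. The measure $\mu^\delta$ is obtained by giving mass $4^{-n}/n$ to each rooted loop of $n$ steps and forgetting the root. Let $\mu^\delta_D$ be its restriction to loops with vertices in $D$, and $P^\delta_D$ the law of the corresponding soup. If $D$ is bounded with smooth boundary, then on loops of diameter larger than $\epsilon$ the measures $\mu^\delta_D$ converge weakly to $\mu_D$ \cite{LT}.

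\begin{lemma}\label{L:wind}
Let $W_\epsilon(\ell)=\sup\{|\wind_z(\ell)|:\dist(z,\ell)\ge\epsilon\}$. If $D$ is bounded, then $\int W_\epsilon^4\,d\mu^\delta_D$ is bounded as $\delta\to0$, and $\int W_\epsilon^4\,d\mu_D<\infty$.
\end{lemma}

\begin{proof}
Write the $1/3$-H\"older constant of a bridge of duration $t$ as $t^{1/6}h$. By Kolmogorov's criterion, each moment of $h$ is bounded uniformly in $t$ and $\delta$. During a time interval of length $(\epsilon/2h)^3t^{-1/2}$ the argument of $\ell-z$ changes by at most $1$. Since $W_\epsilon$ is an integer, $W_\epsilon\le 8h^3t^{3/2}\epsilon^{-3}$. The bridge stays in $D$ with probability at most $Ce^{-ct}$. By the Cauchy--Schwarz inequality, both integrals are at most $C_\epsilon\int_0^\infty t^{4}e^{-ct/2}dt$.
\end{proof}

We say that a path \emph{encircles} $z$ if, for some $\epsilon>0$, every path uniformly within $\epsilon$ of it has the disk $B(z,\epsilon)$ in a bounded component of its complement. With positive probability, a Brownian motion started at $z$ stays close during $[1,2]$ to a fixed curve that goes around $z$ and crosses itself transversally. By scaling and Blumenthal's law, almost surely
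\begin{equation}\label{E:encircle}
\text{it encircles $z$ during $[s,2s]$ for arbitrarily small $s>0$.}
\end{equation}

\begin{lemma}\label{L:stable}
Let $K$ be a compact connected set with more than one point. The following holds for $\mu$-a.e.\ $\beta$. If $I$ is an open time interval with $\beta(I)\cap K\ne\emptyset$, if lattice loops $\beta^\delta$ converge to $\beta$, and if connected subgraphs $K^\delta$ converge to $K$ in the Hausdorff distance, then $\beta^\delta(I)$ meets $K^\delta$ for all small $\delta$.
\end{lemma}

\begin{proof}
A bridge is absolutely continuous with respect to Brownian motion before its final time. So we may apply \eqref{E:encircle} at the first visit to $K$ after each rational time. This gives a piece of $\beta(I)$, much smaller than $K$, which encircles a point of $K$. The connected set $K^\delta$ has to cross the corresponding piece of $\beta^\delta$.
\end{proof}

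Suppose lattice curves $\gamma^\delta$ converge to a Jordan curve $\gamma$ in a smooth bounded domain. It follows from the lemma that $\cL^\delta_{\gamma^\delta}$ converges in law to $\cL_\gamma$, in the sense that the loops of diameter larger than any given $\epsilon$ converge. Smaller loops lie within $\epsilon$ of the curve, so the sets $T$ converge jointly in the Hausdorff distance.

We now recall the $\SLE_2$ loop measure. For a finite set $U\subset\delta\mathbb Z^2$ let $d_U=\det(1-p_U)$, where $p_U$ is the transition matrix of simple random walk killed on leaving $U$. Then $\log d_U=-\mu^\delta(\ell\subset U)$, and the Green function satisfies $G_U(x,x)=d_{U\setminus x}/d_U$; see \cite[Chapter 9]{LL}. A \emph{cycle} is an oriented self-avoiding lattice loop with at least four steps. With $V=D\cap\delta\mathbb Z^2$, we give a cycle $\gamma\subset V$ with $|\gamma|$ steps the mass
\begin{equation}\label{E:nudelta}
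\nu^\delta_D(\gamma)=4^{-|\gamma|}\,\frac{d_{V\setminus\gamma}}{d_V}=4^{-|\gamma|}\exp\mu^\delta_D(H_\gamma).
\end{equation}

By an \emph{annulus} we mean a bounded doubly connected domain $A$ with smooth boundary. Choose uniformly a cycle-rooted spanning forest of $V=A\cap\delta\mathbb Z^2$, with wired boundary, all of whose cycles go around $A$. The probability that its set of unoriented cycles is $\Gamma$ is proportional to $4^{-|\Gamma|}d_{V\setminus\Gamma}$, where $|\Gamma|$ is the total number of steps. Kassel and Kenyon \cite[Section 4]{KK} proved that $\Gamma$ converges in law to a conformally invariant finite collection of disjoint Jordan curves in $A$, which is empty with positive probability; see also \cite{BLR}. Since $\nu_A^\delta(\gamma)=\mathbb P(\Gamma=\{\gamma\})/\mathbb P(\Gamma=\emptyset)$, the restriction of $\nu^\delta_A$ to cycles around $A$ converges weakly to a finite measure $\lambda_A$.

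For a Jordan curve $\gamma$ contained in two bounded domains $D,D'$, put
\[
R_{D,D'}(\gamma)=\exp\big(\mu_D(H_\gamma,\ \ell\not\subset D')-\mu_{D'}(H_\gamma,\ \ell\not\subset D)\big).
\]

\begin{proposition}\label{P:nu}
There is a unique family of measures $\nu_D$ on Jordan curves in bounded domains $D$ such that $\nu_A=\lambda_A$ on curves around an annulus $A$, and
\begin{equation}\label{E:restriction}
\nu_D=R_{D,D'}\,\nu_{D'}\quad\text{on curves in }D\cap D'.
\end{equation}
This family is conformally invariant.
\end{proposition}

\begin{proof}
The lattice version of \eqref{E:restriction} is immediate from \eqref{E:nudelta}. By Lemma \ref{L:stable}, its density converges along convergent sequences of cycles. Hence $\lambda_{A'}=R_{A',A}\lambda_A$ on the open set of curves that go around both $A$ and $A'$. Since $R_{D,A'}R_{A',A}=R_{D,A}$, the measures $R_{D,A}\lambda_A$ agree on their overlaps. Countably many annuli account for all Jordan curves, so these measures patch together, as in \cite{Werner2} and \cite[Proposition 2]{Bauer}. Conformal invariance follows from that of $\lambda_A$ and $\mu$, using annuli with closure in $D$.
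\end{proof}

We call $\nu_D$ the \emph{$\SLE_2$ loop measure}. Equation \eqref{E:restriction} is the covariance rule of Kontsevich and Suhov \cite{KS} for central charge $-2$. Other constructions and the uniqueness of such measures are treated in \cite{BD,Zhan2,BJ}; we will not need them. We will use \eqref{E:restriction} in the following form: on the event $\{T\subset D\cap D'\}$, the pair $(\gamma,\cL_\gamma)$ has the same distribution under $\nu_D\otimes P_D$ and under $\nu_{D'}\otimes P_{D'}$.

\section{Cyclic loop-erasure}\label{S:E}

In this section and the next, $A$ is a round annulus centered at $0$ whose radii have ratio $e^r$, and winding numbers are taken about $0$. Let $V=A\cap\delta\mathbb Z^2$, with $\delta$ small. Lifting by the exponential map gives a planar graph $\tilde V$ in a vertical strip, invariant under $\tau(w)=w+2\pi i$.

Let $\ell$ be a loop in $V$ with $n$ steps and winding number one. It lifts to a path $X:\mathbb Z\to\tilde V$ with $X_{k+n}=\tau X_k$. Define
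\[
\Phi(k)=1+\max\{j:X_j=X_k\}.
\]
Then $\Phi(k)>k$ and $\Phi(k+n)=\Phi(k)+n$. An \emph{orbit} is a set $\{k_i:i\in\mathbb Z\}$ with $k_{i+1}=\Phi(k_i)$. For any orbit, $\eta_i=X_{k_i}$ is a self-avoiding nearest-neighbor path. A \emph{cyclic erasure} of $\ell$ is an orbit that is invariant under the shift by $n$. In that case $\eta_{i+p}=\tau\eta_i$ for some $p$, so $\eta$ projects to a cycle of winding number one. Let $N^\delta(\ell)$ be the number of cyclic erasures.

\begin{lemma}\label{L:exist}
An orbit that is invariant under the shift by $mn$, for some $m\ge1$, is a cyclic erasure. We have $N^\delta(\ell)\ge1$, and distinct cyclic erasures give disjoint cycles.
\end{lemma}

\begin{proof}
If the paths of two orbits share a vertex, then the orbits agree from the next term on. If both orbits are periodic, they are therefore equal. This proves the last assertion.

If an orbit is invariant under the shift by $mn$, then its path $\eta$ is invariant under $\tau^m$ and divides the plane into a left and a right part. Suppose $\tau\eta$ were disjoint from $\eta$, say to its right. Then $\tau^{j+1}\eta$ would lie to the right of $\tau^j\eta$ for every $j$, contradicting $\tau^m\eta=\eta$. So $\tau\eta$ meets $\eta$, and the orbit equals its shift by $n$.

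Finally, the map induced by $\Phi$ on $\mathbb Z/n\mathbb Z$ has a periodic point, which gives an orbit of this kind.
\end{proof}

We now describe the inverse operation. Let $E$ be the event that $\gamma$ has winding number one and all loops in $\cL_\gamma$ have winding number zero. On $E$, lift the cycle $\gamma$ to a path $\eta$, and lift each $\beta\in\cL_\gamma$ to a closed loop. Attach $\beta$ at the first vertex of $\eta$ that lies on this lift, and root it at a uniformly chosen visit of the lift to that vertex. Another lift gives the same result. Order the loops attached at the same vertex uniformly at random. Going once around $\gamma$ and traversing the attached loops gives a loop $\Xi^\delta(\gamma,\cL)$.

\begin{lemma}\label{L:insert}
The image under $\Xi^\delta$ of $\nu^\delta_A\otimes P^\delta_A$, restricted to $E$, is the measure $N^\delta\mu^\delta_A$ on loops of winding number one.
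\end{lemma}

\begin{proof}
A loop of winding number one is not a repetition of a shorter loop, so its mass is $4^{-n}$. Given a cyclic erasure, let $\omega_i$ be the piece of $X$ between the times $k_i$ and $k_{i+1}-1$. It is a closed path at $\eta_i$ in $\tilde V_i=\tilde V\setminus\{\eta_j:j<i\}$, and $\omega_{i+p}=\tau\omega_i$. Conversely, any cycle $\gamma$ of winding number one, together with any such paths $\omega_0,\dots,\omega_{p-1}$, comes from exactly one loop with a marked cyclic erasure. The mass of that loop is $4^{-p}\prod_{i=0}^{p-1}4^{-|\omega_i|}$.

We use two facts from \cite[Chapter 9]{LL}. The total weight of the closed paths at $\eta_i$ in $\tilde V_i$ is the exponential of the mass of the loops in $\tilde V_i$ through $\eta_i$. After normalization, such a path is distributed as the concatenation of the soup loops in $\tilde V_i$ through $\eta_i$, rooted and ordered uniformly.

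Each loop of winding number zero that meets $\gamma$ has exactly one lift whose first vertex on $\eta$ has index in $\{0,\dots,p-1\}$, and this lift has the same mass. So, given $\gamma$, the paths $\omega_i$ have the law used in $\Xi^\delta$, and the total mass belonging to $\gamma$ is
\[
4^{-p}\exp\mu^\delta_A(H_\gamma,\ \wind=0)=\nu^\delta_A(\gamma)\,P^\delta_A(E).\qedhere
\]
\end{proof}

Let $Z_k^\delta=\sum_\Gamma4^{-|\Gamma|}d_{V\setminus\Gamma}/d_V$, where the sum is over sets $\Gamma$ of $k$ disjoint unoriented cycles around $A$.

\begin{lemma}\label{L:number}
For $k\ge1$ we have $\mu^\delta_A(\wind=1,\ N^\delta=k)\le Z^\delta_k$.
\end{lemma}

\begin{proof}
At each vertex of $\tilde V$, list in chronological order the steps by which $X$ leaves it. We call the entries \emph{arrows} and the lists \emph{stacks}. The stacks are finite and $\tau$-invariant, so they also define stacks on $V$, with $n$ arrows in all. A set of arrows is \emph{balanced} if in-degree equals out-degree at every vertex.

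We first show that the stacks determine $\ell$. Suppose $X$ and $X'$ have the same stacks. Choose $m'$ so large that every arrow used by $X$ before time $0$ is used by $X'$ before time $m'$. The arrows used by $X'$ before $m'$ but not by $X$ before $0$ form a finite set. Follow $X$ from time $0$ until the first time $m$ at which its next arrow is not in this set, and let $B$ be what remains of the set. In $B$, in-degree minus out-degree equals $1_{\{X'_{m'}\}}-1_{\{X_m\}}$, and no arrow leaves $X_m$. Hence $X_m=X'_{m'}$, and $B$ is balanced.

Suppose $B\neq\emptyset$, and let $y$ be the head of the arrow of $B$ that $X'$ uses last. By balance, some arrow of $B$ leaves $y$. Therefore $y\ne X'_{m'}$, and the last exit of $X'$ from $y$ before time $m'$ belongs to $B$. This exit comes later than the chosen arrow, a contradiction. So $B=\emptyset$, and $X_{m+j}=X'_{m'+j}$ for all $j\ge0$. The two loops are equal.

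Now let $\Gamma$ be the set of cycles given by the cyclic erasures of $\ell$. These are exactly the closed paths in $V$ formed by the last arrows of the stacks. Indeed, cyclic erasures follow last arrows. Conversely, last-visit times increase strictly along the lift of a closed path of last arrows. This lift is thus the path of a periodic orbit, and Lemma \ref{L:exist} applies.

Let $x_1,\dots,x_m$ be the vertices of $\Gamma$ in some fixed order. Delete the last arrow at each of them. The remaining arrows in $V$ are balanced. Walk from $x_1$, using up the stacks in order, until no arrow is available. By balance this gives a closed path at $x_1$, after which no arrow enters or leaves $x_1$. Do the same from $x_2,\dots,x_m$. At the end no arrow is left. Otherwise the remainder would be balanced, and the last arrows at its vertices would contain a closed path disjoint from $\Gamma$.

The stacks, and hence $\ell$, can be recovered from $\Gamma$ and these $m$ closed paths. The total mass of the loops with a given $\Gamma$ is therefore at most
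\[
4^{-m}\prod_{i=1}^mG_{V\setminus\{x_1,\dots,x_{i-1}\}}(x_i,x_i)=4^{-|\Gamma|}\,\frac{d_{V\setminus\Gamma}}{d_V}.
\]
All cycles of $\Gamma$ are positively oriented, so summing over $\Gamma$ proves the lemma.
\end{proof}

The numbers $Z_k^\delta$ are given by the formula of Forman and Kenyon. Twist $p_V$ so that a loop receives the factor $e^{i\theta\wind}$, and expand the determinant over disjoint cycles. An unoriented cycle around $A$ contributes $4^{-|\gamma|}(-2+y)$, where $y=2-2\cos\theta$, and all other cycles contribute as before. Collecting powers of $y$ gives
\[
Z^\delta(y):=\sum_{k\ge0}Z^\delta_ky^k=\exp\int\big(1-\cos(\theta\wind)\big)\,d\mu^\delta_A .
\]
Put $q=e^{-2\pi^2/r}$. For $m\ge1$ it is known that $\mu_A(\wind=\pm m)=q^m/(m(1-q^m))$ for each sign; see \cite{WX}. Thus, for $0\le y\le4$,
\begin{equation}\label{E:Z}
\lim_{\delta\to0}Z^\delta(y)=Z(y):=\prod_{j=1}^\infty\Big(1+\frac{y\,q^j}{(1-q^j)^2}\Big).
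\end{equation}
The coefficients are nonnegative, so the derivatives at $y=1$ converge as well. Since $k-1\le\binom k2$, Lemma \ref{L:number} gives
\begin{equation}\label{E:UI}
\begin{split}
\limsup_{\delta\to0}\int_{\wind=1}4^{N^\delta}d\mu^\delta_A&\le Z(4),\\
\limsup_{\delta\to0}\int_{\wind=1}(N^\delta-1)\,d\mu^\delta_A&\le\tfrac12Z''(1).
\end{split}
\end{equation}

\section{Chronological decoration}\label{S:C}

Let $\gamma$ be a Jordan curve in $A$, let $\cL$ be a soup in $A$, and suppose that the event $E$ occurs. Lift $\gamma$ to a path $\tilde\gamma$ with $\tilde\gamma(s+1)=\tau\tilde\gamma(s)$. For a lift $\tilde\beta$ of $\beta\in\cL_\gamma$, let
\[
\sigma(\tilde\beta)=\min\{s:\tilde\gamma(s)\in\tilde\beta\}.
\]
Its class $\sigma(\beta)\in\mathbb R/\mathbb Z$ does not depend on the lift. We write $\ell=\Xi(\gamma,\cL)$ if the following hold:
\begin{itemize}
\item The $\sigma(\beta)$ are distinct, and each $\tilde\beta$ visits $\tilde\gamma(\sigma(\tilde\beta))$ only once. We root $\beta$ at this visit.
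\item Up to a null set, the time circle of $\ell$ is a disjoint union of open arcs $I_\beta$, $\beta\in\cL_\gamma$, arranged in the cyclic order of the $\sigma(\beta)$. During $I_\beta$ the loop $\ell$ runs through the rooted loop $\beta$ at the speed of $\beta$.
\end{itemize}
At most one loop has these properties. This is the rule of \cite{BS}, applied on the universal cover. Let $\mu^1_A$ be the restriction of $\mu_A$ to loops of winding number one. Its total mass is $q/(1-q)$.

\begin{theorem}\label{T:path}
The loop $\Xi(\gamma,\cL)$ exists $\nu_A\otimes P_A$-almost everywhere on $E$. The image under $\Xi$ of $\nu_A\otimes P_A$, restricted to $E$, is $N\mu^1_A$ for a function $N\ge1$ with
\begin{equation}\label{E:excess}
\int(N-1)\,d\mu^1_A\le\tfrac12Z''(1)=q^3+O(q^4).
\end{equation}
\end{theorem}

\begin{proof}
Consider the triple $(\gamma^\delta,\cL^\delta_{\gamma^\delta},\ell^\delta)$, where $\ell^\delta=\Xi^\delta(\gamma^\delta,\cL^\delta)$, under the measure of Lemma \ref{L:insert}. By Section \ref{S:P}, the first two components converge to $(\gamma,\cL_\gamma)$ under $\nu_A\otimes P_A$ restricted to $E$. The third has distribution $N^\delta\mu_A^\delta$. Here $N^\delta\ge1$, and $N^\delta$ is uniformly integrable by \eqref{E:UI}. So the triples are tight. In any subsequential limit $(\gamma,\cL_\gamma,\ell)$, the distribution of $\ell$ is $N\mu^1_A$, where $N\ge1$ satisfies \eqref{E:excess}.

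It remains to show that $\ell=\Xi(\gamma,\cL)$. After normalizing the measures we may assume almost sure convergence. We parametrize $\gamma$ in a way that depends on $\gamma$ alone, and $\gamma^\delta$ so that the lifts converge uniformly. Each $\beta\in\cL_\gamma$ is the limit of loops $\beta^\delta$ attached to $\gamma^\delta$. For a given realization, pass to a subsequence along which the time arcs that the $\beta^\delta$ occupy in $\ell^\delta$ all converge. The limits are disjoint open arcs $I_\beta$ of length $t(\beta)$, and during $I_\beta$ the loop $\ell$ runs through $\beta$ from some root.

\emph{There are no ties.} Fix $\gamma$. Points are polar, so the distribution of $\sigma(\beta)$ under $\mu_A$ has no atoms. Hence the $\sigma(\beta)$ are almost surely distinct. If $\tilde\beta$ visited $\tilde\gamma(\sigma(\tilde\beta))$ twice, there would be disjoint closed time arcs $I,I'$ with rational endpoints such that $\tilde\beta(I')$ contains the first point of $\tilde\gamma$ on $\tilde\beta(I)$. The projection of this point is determined by the path of $\beta$ during $I$. By polarity, $\beta(I')$ almost surely avoids it.

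\emph{The roots and the order are correct.} By compactness, $\liminf\sigma(\tilde\beta^\delta)\ge\sigma(\tilde\beta)$. For the reverse inequality, take rational $s'<\sigma(\tilde\beta)<s''$ close together. Apply Lemma \ref{L:stable} to $K=\gamma[s',s'']$ and a short time interval around the visit of $\tilde\beta$ to $\tilde\gamma(\sigma(\tilde\beta))$. Both pieces lie in a small disk, so the intersection of their lattice approximations lifts to the cover. Thus $\limsup\sigma(\tilde\beta^\delta)\le s''$, and $\sigma(\tilde\beta^\delta)\to\sigma(\tilde\beta)$. As there are no ties, the roots of the $\beta^\delta$ converge to the prescribed root of $\beta$, and the arcs $I_\beta$ are in the prescribed order.

\emph{The arcs cover almost all times.} Let $J^\delta$ be the set of times at which $\ell^\delta$ is not strictly inside the arc of an attached loop. At such a time the lift of $\ell^\delta$ is at a vertex $\eta_i$ or on the step from $\eta_i$ to $\eta_{i+1}$, and afterwards it never visits $\{\eta_j:j<i\}$.

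The distribution of $\ell$ is absolutely continuous with respect to $\mu$. By \eqref{E:encircle} and Fubini's theorem, for almost every time $u$ there is a small $s>0$ such that the lift of $\ell$ encircles its position at time $u$ during $[u+s,u+2s]$. Suppose that times $u^\delta\in J^\delta$ accumulated at such a $u$. The path $\{\eta_j:j<i\}$ belonging to $u^\delta$ comes from infinity and ends near the encircled point. It would have to meet the lift of $\ell^\delta$ during $[u+s,u+2s]$, which is impossible.

So, for small $\delta$, a fixed neighborhood of $u$ lies in the arc of a single attached loop. The diameter of this loop is bounded below, and only finitely many loops of $\cL_\gamma$ are that large. Hence $u\in I_\beta$ for some $\beta$, and $\ell=\Xi(\gamma,\cL)$.
\end{proof}

\begin{remark}
Restricting to $E$ amounts to weighting the $\SLE_2$ loop by $\exp(-\mu_A(H_\gamma,\ \wind\ne0))$ and decorating it with an independent soup of contractible loops. For $A=\{1<|z|<10\}$, equation \eqref{E:excess} shows that the normalized law of the decorated loop is within $4\cdot10^{-8}$ of the normalization of $\mu^1_A$ in total variation.
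\end{remark}

The \emph{shape} of a loop is its class modulo translations and Brownian scaling.

\begin{corollary}\label{C:unit}
Choose an integer $n\ge2$ with probability $2^{1-n}$, and let $A=\{1/n<|z|<n\}$. Sample $(\gamma,\cL)$ from the normalized restriction of $\nu_A\otimes P_A$ to $E$. Then the shape of $\Xi(\gamma,\cL)$ and the shape of the unit Brownian loop have mutually absolutely continuous laws.
\end{corollary}

\begin{proof}
By Theorem \ref{T:path}, the law of $\Xi(\gamma,\cL)$ is equivalent to the restriction of $\mu$ to $\{\wind_0=1\}$. Integrating over translations, we see that it suffices to show that almost every Brownian loop has a point of winding number one.

Seen from its lowest point, a Brownian loop is a bubble at $0$ in the upper half-plane \cite{LW}. Near $0$, the two ends of the bubble are absolutely continuous with respect to two independent half-plane excursions. If $z$ is close to $0$ and $\operatorname{Re}z\neq0$, then $\wind_z$ is the signed number of times these two ends cross the vertical segment from $z$ to the real axis. The event that this number is one for some $z$ with $s<|z|<2s$ has, for the two excursions, a positive probability independent of $s$. By Blumenthal's law it occurs almost surely for arbitrarily small $s$.
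\end{proof}

We record one more consequence. In the proof of Theorem \ref{T:path}, every point of $\gamma$ is a limit of points $\ell^\delta(u^\delta)$ with $u^\delta\in J^\delta$. It is therefore visited by $\ell$ at a time outside the arcs $I_\beta$, and \eqref{E:Taylor} gives $\cH(\gamma)=0$. Every Jordan curve goes around a round annulus with rational center and radii, and $P_A(E)>0$ for each positively oriented curve around $A$. Using \eqref{E:restriction} and the symmetry under reversal, we get
\begin{equation}\label{E:null}
\cH(\gamma)=0\quad\text{for $\nu_D$-a.e.\ }\gamma .
\end{equation}

\section{The range of a decorated loop}\label{S:R}

From now on we attach all loops that meet $\gamma$, whatever their winding numbers. We begin on the lattice. If $\alpha$ is a real antisymmetric function on oriented edges, let $\alpha(\ell)$ be its sum along $\ell$.

\begin{lemma}\label{L:lattice}
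Let $U\subset V=D\cap\delta\mathbb Z^2$ and $n\ge1$. Let $F$ be the event that the vertex set of $T$ is $U$ and that $\gamma$ and the loops of $\cL_\gamma$ have $n$ steps in total. Let $F'$ be the set of loops with vertex set $U$ and $n$ steps. Then for all $\alpha,\alpha'$,
\begin{equation}\label{E:lattice}
\int_F\alpha(\gamma)\alpha'(\gamma)\ d(\nu^\delta_D\otimes P^\delta_D)=\int_{F'}\alpha(\ell)\alpha'(\ell)\ d\mu^\delta_D .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le1$, let $d_U(s,\theta)$ be the determinant obtained from $d_U$ by multiplying the transition probability along each edge $e$ by $se^{i\theta\alpha(e)}$. It has two expansions,
\[
d_U(s,\theta)=\exp\Big(-\int_{\ell\subset U}s^{|\ell|}e^{i\theta\alpha(\ell)}d\mu^\delta\Big)
=\sum_{\Gamma}\prod_{\gamma\in\Gamma}\big(-(s/4)^{|\gamma|}e^{i\theta\alpha(\gamma)}\big).
\]
The sum is over sets of disjoint oriented cycles in $U$, including those of two steps, on which $\alpha$ vanishes. Differentiate twice at $\theta=0$. Terms that are odd under the reversal of one loop or one cycle cancel, and we get
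\[
\sum_{\gamma\subset U}(s/4)^{|\gamma|}\alpha(\gamma)^2\,\frac{d_{U\setminus\gamma}(s,0)}{d_U(s,0)}=\int_{\ell\subset U}s^{|\ell|}\alpha(\ell)^2\,d\mu^\delta .
\]
By \eqref{E:nudelta} and the exponential formula for Poisson processes, the left side is the integral of $\alpha(\gamma)^2s^{m}1\{T\subset U\}$ under $\nu^\delta_D\otimes P^\delta_D$, where $m$ is the total number of steps. Now compare the coefficients of $s^n$, apply inclusion/exclusion in $U$, and polarize.
\end{proof}

The L\'evy area of a Brownian loop is $\cA(\ell)=\frac12\oint(x\,dy-y\,dx)$. For the unit loop, L\'evy's formula gives $\mathbb E\cA^2=1/12$. The winding function is not integrable, so we truncate it:
\[
\cA_\epsilon(\ell)=\int_{\dist(z,\ell)>\epsilon}\wind_z(\ell)\,dz .
\]
Werner \cite{Werner1} showed that suitable truncations of the winding integral converge to $\cA$ in probability. We need convergence in $L^2$.

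\begin{lemma}\label{L:area}
For the unit Brownian loop, $\mathbb E\cA_\epsilon^2\le1/12$, and $\cA_\epsilon\to\cA$ in $L^2$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Fix a finite set $U$ and let $\delta<\epsilon$. For lattice loops in $U$, both $\cA$ and $\int_{\dist(z,U)>\epsilon}\wind_z\,dz$ are of the form $\alpha(\ell)$. On a cycle, the second is at most the first in absolute value. By \eqref{E:lattice}, the same inequality holds between the integrals of their squares over $F'$. Now sum over $U$ modulo translations. For the random walk bridge with $n=2\delta^{-2}$ steps, with distances measured to its vertices, we obtain $\mathbb E\cA_\epsilon^2\le\mathbb E\cA^2$.

The steps $\delta\xi_1,\dots,\delta\xi_n$ of this bridge are exchangeable and sum to zero, and $\cA=\frac12\delta^2\sum_{i<j}\xi_i\wedge\xi_j$. Let $a=\mathbb E(\xi_1\wedge\xi_2)^2$, which tends to $1/2$. Then $\mathbb E(\xi_1\wedge\xi_2)(\xi_1\wedge\xi_3)=-a/(n-2)$, and disjoint pairs are uncorrelated. Hence
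\[
\mathbb E\cA^2=\frac{\delta^4}4\Big(\binom n2a-2\binom n3\frac a{n-2}\Big)=\frac{\delta^4n(n-1)a}{24}\longrightarrow\frac1{12}.
\]
The functional $\cA_\epsilon$ is continuous under uniform convergence, because $\{z:\dist(z,\ell)=\epsilon\}$ has zero area. Donsker's theorem and Fatou's lemma give the first assertion.

For the second, it is now enough to show that $\mathbb E[\cA\cA_\epsilon]\to1/12$. Fix $z\ne0$, write $\ell-z=\rho e^{i\vartheta}$, and let $h_z=\int_0^1\rho^{-2}ds$. Given $\rho$ and $\wind_z=k$, the angle $\vartheta$ is a Brownian bridge with total increment $2\pi k$, run with the clock $\int\rho^{-2}ds$. So $\cA=\frac12\int\rho^2d\vartheta$ has conditional mean $\pi k/h_z$. The bound on $W_\epsilon$ in the proof of Lemma \ref{L:wind} justifies Fubini's theorem, and by monotone convergence
\begin{equation}\label{E:cross}
\lim_{\epsilon\to0}\mathbb E[\cA\cA_\epsilon]=\int_{\mathbb C}\mathbb E\Big[\frac{\pi\wind_z^2}{h_z}\Big]dz .
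\end{equation}
With $x=|z|^2$, Yor's formula \cite{Yor} reads
\[
\mathbb P(\wind_z=k,\ h_z\in du)=e^{-x}\sqrt{2\pi/u}\ e^{-2\pi^2k^2/u}\,\Theta_x(du),
\]
where $\int e^{-v^2u/2}\Theta_x(du)=I_v(x)$ for $v\ge0$, and $I_v$ is the modified Bessel function. Since $\int_0^\infty e^{-x}(I_0(x)-I_v(x))dx=v$, the measure $\int_0^\infty e^{-x}\Theta_x(du)\,dx$ equals $(2\pi u^3)^{-1/2}du$. The right side of \eqref{E:cross} is therefore
\[
\sum_{k\ne0}\int_0^\infty\frac{\pi k^2}{u}\cdot\frac{\pi}{u^2}\,e^{-2\pi^2k^2/u}du=\sum_{k\ne0}\frac1{4\pi^2k^2}=\frac1{12}.\qedhere
\]
\end{proof}

Let $\Area(\gamma)$ be the area of the interior of the Jordan curve $\gamma$.

\begin{theorem}\label{T:range}
Let $D$ be a bounded domain, $z\in\mathbb C$, and $f\ge0$ a Borel function on compact sets. Then
\begin{align}
\int1\{\gamma\text{ surrounds }z\}\,f(T)\ d(\nu_D\otimes P_D)&=\int\wind_z(\ell)^2f(\ell)\ d\mu_D,\label{E:windid}\\
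\int\Area(\gamma)^2f(T)\ d(\nu_D\otimes P_D)&=\int\cA(\ell)^2f(\ell)\ d\mu_D.\label{E:areaid}
\end{align}
\end{theorem}

\begin{proof}
Let $z,w\in\mathbb C$ and $\epsilon>0$. We claim that
\begin{equation}\label{E:two}
\int\wind_z(\gamma)\wind_w(\gamma)f(T)\,d(\nu_D\otimes P_D)=\int\wind_z(\ell)\wind_w(\ell)f(\ell)\,d\mu_D
\end{equation}
whenever $f$ is bounded and vanishes on sets within distance $\epsilon$ of $\{z,w\}$. By the remark after Proposition \ref{P:nu}, we may replace $D$ by a round annulus $A$ centered at $z$ that contains $D\setminus B(z,\epsilon)$. Both sides define finite signed measures, so we may also assume that $f$ is continuous. On the lattice, \eqref{E:two} follows from Lemma \ref{L:lattice}. The left side involves only cycles around $A$, and converges by Section \ref{S:P}. The right side involves only loops whose diameter is bounded below, and its integrand is continuous and uniformly integrable by Lemma \ref{L:wind}. So it converges too, which proves the claim.

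Brownian loops almost surely avoid $z$. Taking $w=z$ and letting $\epsilon\to0$ therefore gives \eqref{E:windid}. Every Jordan curve surrounds a rational point, so \eqref{E:windid} and \eqref{E:Taylor} show that $\cH(T)<\infty$ almost everywhere.

For \eqref{E:areaid} we may thus assume that $f$ is bounded and vanishes when $\cH>t_0$, for some $t_0$. Apply \eqref{E:two} to $f\cdot1\{\dist(\cdot,\{z,w\})>\epsilon\}$ and integrate over $z$ and $w$, as Lemma \ref{L:wind} allows. This gives
\[
\int a_\epsilon^2\,f(T)\ d(\nu_D\otimes P_D)=\int\cA_\epsilon(\ell)^2f(\ell)\ d\mu_D,
\]
where $a_\epsilon$ is the area of the set of points inside $\gamma$ at distance more than $\epsilon$ from $T$. The loops of the soup have zero area, so $a_\epsilon$ increases to $\Area(\gamma)$. By Lemma \ref{L:area} and scaling, the expectation of $t^{-2}(\cA-\cA_\epsilon)^2$ for a bridge of duration $t$ is at most $1/3$ and tends to $0$. Hence $\cA_\epsilon\to\cA$ in $L^2$ of the restriction of $\mu_D$ to $\{t\le t_0\}$, and \eqref{E:areaid} follows.
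\end{proof}

The set $T$ also records the total duration $S=\sum_{\beta\in\cL_\gamma}t(\beta)$. Indeed, each soup loop spends zero time on the range of any other. So \eqref{E:Taylor} and \eqref{E:null} give
\begin{equation}\label{E:S}
\cH(T)=S\quad\text{almost everywhere.}
\end{equation}

\section{The unit loop}\label{S:U}

To reach the unit loop we remove the boundary and kill loops at rate one instead. Let $\mu^*=e^{-t}\mu$ on the whole plane, and let $P^*$ be the law of the Poisson process of intensity $\mu^*$. On curves in a bounded domain $D$, define the \emph{massive $\SLE_2$ loop measure} by
\begin{equation}\label{E:massive}
\nu^*(d\gamma)=\exp\Big(\mu^*(H_\gamma,\ \ell\not\subset D)-\int_{H_\gamma}(1-e^{-t})\,d\mu_D\Big)\,\nu_D(d\gamma).
\end{equation}
The first term in the exponent is finite, since it involves only loops whose diameter is bounded below. The second is finite almost everywhere, since $S<\infty$. By \eqref{E:restriction}, the definition does not depend on $D$, and $\nu^*$ is translation invariant.

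A translation invariant measure induces a measure modulo translations. One attaches a point to each configuration in an equivariant way, and restricts to the configurations for which this point lies in $[0,1)^2$. The result does not depend on the choice of the point. To see this, split the configurations according to the unit square that contains a second such point, and translate.

\begin{theorem}\label{T:unit}
Modulo translations, $24\pi\Area(\gamma)^2\,\nu^*(d\gamma)$ is a probability measure. Sample $\gamma$ from it, and sample an independent soup from $P^*$. Then $S$ is exponential with mean one, and $S^{-1/2}T$ is independent of $S$. Modulo translations, $S^{-1/2}T$ is distributed as the range of the unit Brownian loop under the probability measure $12\cA^2\,\mathbb P_{0,1}$.
\end{theorem}

\begin{proof}
By \eqref{E:Taylor} and \eqref{E:S}, we may insert the factor $e^{-S}$ on the left of \eqref{E:areaid} and the factor $e^{-t}$ on the right. Weighting the Poisson process $\cL_\gamma$ by $e^{-S}$ multiplies its intensity by $e^{-t}$, and produces the factor $\exp(-\int_{H_\gamma}(1-e^{-t})d\mu_D)$. Also, $P^*(T\subset D)=\exp(-\mu^*(H_\gamma,\ \ell\not\subset D))$ for $\gamma\subset D$. So \eqref{E:massive} gives
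\[
\int_{T\subset D}\Area(\gamma)^2f(T)\ d(\nu^*\otimes P^*)=\int_{\ell\subset D}\cA(\ell)^2f(\ell)\ d\mu^* .
\]
Let $D$ increase to $\mathbb C$ and pass to the quotient by translations. Write a loop of duration $t$ as $\sqrt t$ times a unit loop, which multiplies the L\'evy area by $t$. The measure on the right becomes
\[
\frac{e^{-t}dt}{2\pi t^2}\ t^2\cA^2\,\mathbb P_{0,1}=\frac1{24\pi}\,(e^{-t}dt)\otimes(12\cA^2\,\mathbb P_{0,1}).\qedhere
\]
\end{proof}

We finish by showing that the weights in Theorem \ref{T:range} cannot be dispensed with, even if one changes the law of the curve and the intensity of the soup.

\begin{theorem}\label{T:no}
Let $D$ be a bounded domain, and let $\varrho$ be a measure on compact connected subsets of $D$ with more than one point. Sample $K$ from $\varrho$, and add the loops that meet $K$ in an independent Poisson process of intensity $c\mu_D$, where $c>0$. If the distribution of the resulting set is at most $C$ times that of the range under $\mu_D$, then $\varrho$ has total mass at most $C/c$. In particular, this distribution is never a positive multiple of the Brownian loop measure.
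\end{theorem}

\begin{proof}
Let $\mathcal K_\epsilon$ consist of the compact connected subsets of $D$ whose diameter and whose distance to $\partial D$ are at least $\epsilon$. Let $F_\epsilon$ consist of the compact sets that meet every member of $\mathcal K_\epsilon$, and put $m_\epsilon=\mu_D(F_\epsilon)$.

Cover the points of $D$ at distance at least $\epsilon$ from $\partial D$ by finitely many disks of radius $\epsilon/8$ centered at such points. With positive measure, a loop in $D$ makes a circuit around each of these disks, inside the concentric disk of radius $\epsilon/4$. Such a loop belongs to $F_\epsilon$, so $m_\epsilon>0$. For small $\epsilon$ the members of $F_\epsilon$ have diameter bounded below, so $m_\epsilon<\infty$. The families $F_\epsilon$ decrease as $\epsilon\to0$, and no compact subset of $D$ belongs to all of them. Hence $m_\epsilon\to0$.

If $K\in\mathcal K_\epsilon$ and the soup contains a loop in $F_\epsilon$, then this loop meets $K$, and the decorated set belongs to $F_\epsilon$. Therefore
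\[
\varrho(\mathcal K_\epsilon)\,(1-e^{-cm_\epsilon})\le Cm_\epsilon .
\]
Letting $\epsilon\to0$ gives the bound. The last assertion follows because $\mu_D$ has infinite mass.
\end{proof}

\end{document}
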